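# How Little Is Needed to Make Propositional Quantification on Trees Tower-Hard?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk and Demri proved that quantified CTL under the tree semantics has a Tower-complete satisfiability problem even when $\mathbf{EX}$ is its only temporal operator. We give a short, self-contained proof of this theorem. Their reduction forces every model to contain counters of non-elementary size. Ours places no requirement on the shape of models. It translates a first-order description of a Turing machine in a way that is sound on every Kripke structure, so the auxiliary formulae need to be checked on one explicit tree only. A single one-line recursion then suffices, and no nominals, arithmetic formulae or tilings are used. The argument also yields the known lower bounds for $\mathbf{EF}$, for $\mathbf{EXEF}$, and for K, KD, GL, K4 and S4 with propositional quantifiers on trees.

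## 1. Introduction

**Propositional quantification on trees.** Over arbitrary Kripke structures, the modal logic K becomes undecidable once propositions can be quantified [Fin70]. Trees restore decidability: Laroussinie and Markey [LM14] showed that quantified CTL under the tree semantics, written $\mathsf{QCTL}^t$, is decidable, although not in elementary time. Bednarczyk and Demri [BD22] discovered that the fragment $\mathsf{QCTL}^t_{\mathbf X}$, whose only modality is $\mathbf{EX}$, is already Tower-hard. Their construction was adapted to a modal logic with separating conjunction in [BDFM20]. Logics with local quantifiers are classified in [FM22], and another route to hardness for the operator $\mathbf{EF}$ appears in [Man20].

**Our motivations.** The proof in [BD22] axiomatises nodes that have a tower of exponentials many children, numbered consecutively. This takes a toolkit of local nominals and eight families of formulae defined by simultaneous induction. Among them are successor and order, which rely on three-way partitions of the bit positions. A tiling problem is then encoded on top of these counters. Nearly all of this work serves to exclude unintended models, and we show that they need not be excluded.

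**Our contributions.**

- We reprove that satisfiability for $\mathsf{QCTL}^t_{\mathbf X}$ is Tower-complete (Theorem 3.4). The reduction consists of a textbook first-order sentence and the formulae (1)–(3) below. Its output has size polynomial in the height of the tower, whereas that of [BD22] is exponential.
- We deduce Tower-hardness for the other tree-based logics of [BD22] by one common argument (Section 4).
- The upper bound is known from [LM14]. Appendix A proves it directly, so that the theorem rests only on standard facts about Turing machines.

Several ingredients are classical. Describing computations by first-order sentences goes back to Turing [Tur36], Trakhtenbrot [Tra50] and Büchi [Büc62]. Obtaining lower bounds by interpreting large binary relations, with only the intended models under control, is the inseparability method of Compton and Henson [CH90]; see also [Vor96]. Our trees carry the same nested binary numerals as those of [BD22], in the tradition of Stockmeyer [Sto74]. Recursive equality tests for such numerals are familiar in first-order logic [FG04, Lam14, LPS+26], and modal team logic has a related test for types [Lüc19]. What we add is the use of this method for $\mathsf{QCTL}^t_{\mathbf X}$, together with the formulae (1) and (2). These work on sets of nodes and thereby avoid nominals.

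## 2. Preliminaries

### 2.1. Kripke structures and the logic $\mathsf{QCTL}^t_{\mathbf X}$

A *Kripke structure* $\mathcal K=(W,E,l)$ consists of a *frame* $(W,E)$, with $E\subseteq W\times W$, and a map $l$ giving the propositional variables true at each world. For $U\subseteq W$, the structure $\mathcal K[p\mapsto U]$ is obtained by making $p$ true exactly on $U$. Formulae are generated by
$$\phi ::= p \mid \neg\phi \mid \phi\wedge\phi \mid \mathbf{EX}\,\phi \mid \exists p\,\phi .$$
Boolean connectives have their usual meaning, and

- $\mathcal K,v\models \mathbf{EX}\,\phi$ iff $\mathcal K,v'\models\phi$ for some $v'$ with $(v,v')\in E$;
- $\mathcal K,v\models \exists p\,\phi$ iff $\mathcal K[p\mapsto U],v\models\phi$ for some $U\subseteq W$.

We use $\bot,\vee,\to,\leftrightarrow,\forall$ as abbreviations and write $\mathbf{EX}^d$ for $d$ copies of $\mathbf{EX}$. A *tree model* is a Kripke structure whose frame is a finitely branching rooted tree without leaves. Its root is denoted by $\varepsilon$. The problem $\mathrm{SAT}(\mathsf{QCTL}^t_{\mathbf X})$ asks whether a given formula holds at the root of some tree model.

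### 2.2. The class Tower and descriptions of computations

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$. The class Tower consists of the languages decidable in deterministic time $\mathrm{tow}(e(|w|))$ on input $w$, for some elementary function $e$. Hardness refers to many-one reductions computable in elementary time [Sch16].

**Proposition 2.1** ([LM14]; see Appendix A). *$\mathrm{SAT}(\mathsf{QCTL}^t_{\mathbf X})$ is in Tower.*

Let $M$ be a deterministic one-tape Turing machine that halts on every input, and let $w$ be an input. We adopt the usual conventions. The cells are numbered $0,1,2,\dots$. Cell $0$ holds a marker $\triangleright$ and is never visited, the head starts on cell $1$, and a halting configuration repeats forever.

Let $C(i,j)$ be the content of cell $j$ at time $i$, paired with the state if the head is there. These entries range over a finite alphabet $\Gamma$, and a map $f:\Gamma^3\to\Gamma$ depending only on $M$ satisfies
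$$C(i+1,j+1)=f\big(C(i,j),\,C(i,j+1),\,C(i,j+2)\big).$$
We may assume that a designated symbol $\mathrm{rej}\in\Gamma$ occurs in $C$ iff $M$ rejects $w$. Let $m$ be least such that $C(0,m)$ is the blank $\square$. Then $2\le m\le |w|+2$, and $C(0,j)=\square$ for all $j\ge m$.

Take binary relation symbols $S$ and $P_a$ for $a\in\Gamma$. Let $\psi_w$ be the first-order sentence obtained by prefixing $\exists z_0\cdots\exists z_m$ to the conjunction of the following formulae.

- **(succ)** $\forall x\,\exists y\; S(x,y)$
- **(input)** $\bigwedge_{j<m}S(z_j,z_{j+1})\ \wedge\ \bigwedge_{j\le m}P_{C(0,j)}(z_0,z_j)$
- **(border)** $\forall s\,P_\triangleright(s,z_0)\ \wedge\ \forall x,y\,\big(P_\square(z_0,x)\wedge S(x,y)\to P_\square(z_0,y)\big)$
- **(step)** for all $a,b,c\in\Gamma$:
$$\forall s,s',x,y,z\,\big(S(s,s')\wedge S(x,y)\wedge S(y,z)\wedge P_a(s,x)\wedge P_b(s,y)\wedge P_c(s,z)\to P_{f(a,b,c)}(s',y)\big)$$
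- **(accept)** $\forall s,x\;\neg P_{\mathrm{rej}}(s,x)$

Note that $\psi_w$ does not use equality.

**Lemma 2.2.**

**(I)** *If $M$ accepts $w$ within $N$ steps and $n>N+m$, then $\psi_w$ has a model with domain $[0,n-1]$.*

**(II)** *If $\psi_w$ has a model, finite or infinite, then $M$ accepts $w$.*

*Proof.* (I) Write $\overline i=\min(i,n-1)$. The machine has halted by time $n-1$, and all cells from $n-1$ onwards stay blank. Hence $C(i,j)=C(\overline i,\overline j)$ for all $i,j$. On $[0,n-1]$, put
$$S=\{(i,\overline{i+1}) : i<n\},\qquad P_a=\{(i,j): C(i,j)=a\},\qquad z_j=j .$$
If the premise of (step) holds with $s=i$ and $x=j$, then $s'=\overline{i+1}$, $y=\overline{j+1}$ and $z=\overline{j+2}$. So $a,b,c$ are $C(i,j),C(i,j+1),C(i,j+2)$, and $C(s',y)=C(i+1,j+1)=f(a,b,c)$. The other conjuncts are immediate.

(II) By (succ), the witnesses $z_0,\dots,z_m$ extend to an infinite sequence, possibly with repetitions, such that $S(z_j,z_{j+1})$ for all $j$. We show by induction on $i$ that $P_{C(i,j)}(z_i,z_j)$ holds for all $j$. For $i=0$, use (input) and (border). To pass from $i$ to $i+1$, use (border) when $j=0$ and (step) when $j>0$. By (accept), the symbol rej does not occur in $C$, so $M$ accepts. ∎

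## 3. Tower-hardness of $\mathrm{SAT}(\mathsf{QCTL}^t_{\mathbf X})$

### 3.1. Overview of the method

We translate $\psi_w$ into a modal formula $\psi_w^*$. If $M$ accepts, we store a model of $\psi_w$ in a tree as a matrix, with one child of the root per row and one grandchild per entry. The subtree below an entry spells out its column number. First-order variables become propositions that mark columns. The only task is therefore to recognise a column, and only in this particular tree.

On another Kripke structure, the formula recognising columns may mean something quite different. Whatever it means, it defines the domain of some first-order structure. If $\psi_w^*$ holds, that structure is a model of $\psi_w$, and Lemma 2.2(II) applies.

### 3.2. Formulae for recognising columns

Fix $k\ge0$ and let $n=\mathrm{tow}(k)$. Put
$$n_1=n,\qquad n_d=\mathrm{tow}(k+2-d)\ \text{ for } 2\le d\le k+2,\qquad n_d=1\ \text{ for } d>k+2 .$$
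Thus $n_2=n$, $n_{k+2}=1$, and $n_d=2^{n_{d+1}}$ for $2\le d\le k+1$.

Let $F_k$ be the tree of all finite sequences $(i_1,\dots,i_d)$ with $0\le i_r<n_r$ for each $r$, where a child extends its parent by one entry. It is finitely branching and has no leaves. The *value* of a node other than the root is its last entry. For $j<n$, *column $j$* is the set of nodes of depth $2$ and value $j$.

A tree model on $F_k$ is *standard* if every node $(\dots,i,j)$ of depth at least $3$ satisfies the proposition $\mathsf{bit}$ exactly when the $j$th binary digit of $i$ is $1$. Digits are numbered from $0$. Reinterpreting any other proposition keeps a model standard.

Take fresh propositions $q_1,q_2,\dots$. For a Boolean formula $\alpha$, put $\mathrm{diff}_{k+2}(\alpha)=\bot$ and, for $2\le d\le k+1$,
$$\mathrm{diff}_d(\alpha)=\exists q_d\,\Big(\neg\,\mathrm{diff}_{d+1}(q_d)\ \wedge\ \mathbf{EX}^d\big(\alpha\wedge\mathbf{EX}(q_d\wedge\mathsf{bit})\big)\ \wedge\ \mathbf{EX}^d\big(\alpha\wedge\mathbf{EX}(q_d\wedge\neg\mathsf{bit})\big)\Big).\tag{1}$$
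In words, two numbers differ when they show both digits at one and the same position.

**Lemma 3.1.** *Let $\mathfrak T$ be standard, let $2\le d\le k+2$, and let $\alpha$ be a Boolean formula not containing $q_d,q_{d+1},\dots$. Then $\mathfrak T,\varepsilon\models\mathrm{diff}_d(\alpha)$ iff two nodes of depth $d$ satisfying $\alpha$ have different values.*

*Proof.* We use downward induction on $d$. At depth $k+2$ all values are $0$, so the claim holds. Let $d\le k+1$.

Suppose that $u$ and $u'$ have depth $d$, satisfy $\alpha$, and have different values. Both values are below $2^{n_{d+1}}$, so they differ at some digit $j<n_{d+1}$. Make $q_d$ true exactly at the children $(u,j)$ and $(u',j)$. These have the same value, so the first conjunct of (1) holds by induction. Exactly one of them satisfies $\mathsf{bit}$, which gives the other two conjuncts.

Conversely, suppose that some interpretation of $q_d$ satisfies the three conjuncts. The last two provide nodes $u,u'$ of depth $d$ satisfying $\alpha$, with children $(u,j)$ and $(u',j')$ that satisfy $q_d$ and disagree on $\mathsf{bit}$. By induction, the first conjunct gives $j=j'$. So the values of $u$ and $u'$ differ at digit $j$. ∎

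For a proposition $x$ other than $\mathsf{bit},q_1,q_2,\dots$, define
$$\mathrm{col}(x)=\forall q_1\,\big(\mathrm{diff}_2(x\vee q_1)\leftrightarrow\mathbf{EX}^2(q_1\wedge\neg x)\big).\tag{2}$$
We say that $x$ *marks* the set of nodes of depth $2$ at which it is true.

**Lemma 3.2.** *If $\mathfrak T$ is standard, then $\mathfrak T,\varepsilon\models\mathrm{col}(x)$ iff $x$ marks a column.*

*Proof.* Let $x$ mark $X$. By Lemma 3.1, $\mathrm{col}(x)$ says that, for every set $Q$ of nodes of depth $2$,
$$X\cup Q\text{ is contained in a column}\iff Q\subseteq X .$$
This is true if $X$ is a column. Conversely, taking $Q=\emptyset$ shows that $X$ lies in some column. Taking that column for $Q$ shows that $X$ is all of it. ∎

### 3.3. Translating first-order logic

Consider first-order formulae with binary relation symbols and without equality, written with $\neg,\wedge,\exists$. We regard individual variables and relation symbols as propositions, distinct from $\mathsf{bit}$, from the $q_d$, and from one further proposition $\mathsf{diag}$. The translation $\theta\mapsto\theta^*$ commutes with $\neg$ and $\wedge$, and
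$$R(x,y)^*=\mathbf{EX}\big(\mathbf{EX}(x\wedge\mathsf{diag})\wedge\mathbf{EX}(y\wedge R)\big),\qquad(\exists x\,\theta)^*=\exists x\,\big(\mathrm{col}(x)\wedge\theta^*\big).\tag{3}$$

**Lemma 3.3.** *Let $\psi$ be such a sentence, beginning with $\exists$.*

**(I)** *If $\psi$ has a model with domain $[0,\mathrm{tow}(k)-1]$, then $\psi^*$ holds at the root of a tree model on $F_k$.*

**(II)** *If $\psi^*$ holds at some world of some Kripke structure, then $\psi$ has a model.*

*Proof.* (I) Let $\mathfrak B$ be the given model. Take a standard tree model in which a node $(i,j)$ of depth $2$ satisfies $\mathsf{diag}$ iff $i=j$, and satisfies $R$ iff $(i,j)\in R^{\mathfrak B}$. Let $\theta$ be a formula and $g$ an assignment into $\mathfrak B$. We claim that, however the individual variables are interpreted in the tree, if each free variable $x$ of $\theta$ marks column $g(x)$, then
$$\theta^*\text{ holds at }\varepsilon\iff\mathfrak B\models\theta[g].$$
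The proof is by induction on $\theta$. For an atom $R(x,y)$, the only child of the root satisfying $\mathbf{EX}(x\wedge\mathsf{diag})$ is $(g(x))$. This child satisfies $\mathbf{EX}(y\wedge R)$ iff $(g(x),g(y))\in R^{\mathfrak B}$. The Boolean cases are trivial, and the quantifier case follows from Lemma 3.2. Now take $\theta=\psi$.

(II) Let $\mathcal K,v\models\psi^*$. Define a first-order structure $\mathfrak A$, whose elements are sets of worlds, by
$$A=\{U:\ \mathcal K[x\mapsto U],v\models\mathrm{col}(x)\},$$
$$R^{\mathfrak A}=\{(U,U')\in A^2:\ \mathcal K[x\mapsto U][y\mapsto U'],v\models R(x,y)^*\},$$
where $x,y$ are distinct variables. Their names do not matter, since $\mathrm{col}(x)$ and $R(x,y)^*$ contain no other individual variables. The set $A$ is non-empty because $\psi^*$ has the form $\exists x\,(\mathrm{col}(x)\wedge\cdots)$.

For an assignment $g$ into $A$, let $\mathcal K[g]$ interpret each individual variable $x$ by $g(x)$. By induction on $\theta$,
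$$\mathcal K[g],v\models\theta^*\iff\mathfrak A\models\theta[g].$$
Indeed, the atomic case is the definition of $R^{\mathfrak A}$, the Boolean cases are trivial, and the quantifier case is the definition of $A$. Hence $\mathfrak A\models\psi$. ∎

### 3.4. The reduction

**Theorem 3.4** ([BD22]). *$\mathrm{SAT}(\mathsf{QCTL}^t_{\mathbf X})$ is Tower-complete.*

*Proof.* Membership is Proposition 2.1. For hardness, let $L$ be in Tower and let $M$ decide $L$, with the conventions of Section 2.2. Passing to one tape costs only a polynomial in the running time. So there is an elementary function $e$ such that, for every input $w$ and $k=e(|w|)$, the running time $N$ of $M$ on $w$ satisfies $N+m<\mathrm{tow}(k)$. We map $w$ to the formula $\psi_w^*$ built for this $k$.

The recursion (1) has $k$ steps, each making one recursive call and adding $O(k)$ symbols. Thus $\psi_w^*$ is computable in time polynomial in $k+|w|$, which is elementary in $|w|$.

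If $w\in L$, then $\psi_w^*$ holds at the root of a tree model, by Lemmas 2.2(I) and 3.3(I). If $\psi_w^*$ is satisfiable, then $w\in L$, by Lemmas 3.3(II) and 2.2(II). ∎

## 4. Further Tower-hard modal and temporal logics

Lemma 3.3(II) assumes nothing about the Kripke structure, so the lower bound transfers readily to other classes of frames. Let $F_k^{\mathrm{fin}}$ be the restriction of $F_k$ to depth at most $k+2$.

**Theorem 4.1.** *Let $\mathcal C$ be a class of frames. Suppose that for every $k$ it contains a frame $(V,E')$ such that $E\subseteq E'\subseteq E^*$, where $(V,E)$ is $F_k$ or $F_k^{\mathrm{fin}}$ and $E^*$ is the reflexive-transitive closure of $E$. Then satisfiability of formulae over $\mathcal C$ is Tower-hard.*

*Proof.* Take fresh propositions $\ell_1,\ell_2,\dots$. In $\psi_w^*$, replace each subformula $\mathbf{EX}\,\theta$ lying in the scope of exactly $d$ modalities by $\mathbf{EX}(\ell_{d+1}\wedge\theta)$. Call the result $\chi_w$.

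If $w\in L$, take the tree model of Lemma 3.3(I) and make $\ell_d$ true exactly at depth $d$. Since $\psi_w^*$ has modal depth at most $k+2$, deeper nodes may be removed. The $E'$-successors of a node of depth $d$ that satisfy $\ell_{d+1}$ are exactly its children. So $\chi_w$ holds at the root over $(V,E')$.

Conversely, $\chi_w$ is again a translation of $\psi_w$ by the scheme (3), with modified formulae in place of $\mathrm{col}(x)$ and $R(x,y)^*$. The proof of Lemma 3.3(II) does not use the meaning of these formulae. Hence if $\chi_w$ is satisfiable, then $\psi_w$ has a model and $w\in L$. ∎

This gives the lower bounds of [BD22, Section 5], by the following choices.

| Logic with propositional quantifiers | Tree | $E'$ |
|---|---|---|
| K on finite trees | $F_k^{\mathrm{fin}}$ | $E$ |
| KD on trees | $F_k$ | $E$ |
| GL on finite trees | $F_k^{\mathrm{fin}}$ | $E^+$ |
| K4 on trees; $\mathsf{QCTL}^t$ restricted to $\mathbf{EXEF}$ | $F_k$ | $E^+$ |
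| S4 on trees; $\mathsf{QCTL}^t$ restricted to $\mathbf{EF}$ | $F_k$ | $E^*$ |

## 5. Conclusion

Tower-hardness of $\mathsf{QCTL}^t_{\mathbf X}$ follows from the ability to tell, in one family of shallow trees, whether a set of nodes carries two different numbers. The counters never have to be axiomatised, ordered or incremented. The construction of [BD22] keeps its independent interest, since it gives short formulae prescribing an exact non-elementary number of children. It would be worth examining whether its descendants, such as the lower bound of [BDFM20], can be shortened in the same way.

## Appendix A. Proof of Proposition 2.1

In [BD22] the upper bound is quoted from [LM14]. Here we use a standard counting argument, similar to that of [GH15] for monadic second-order logic. Trees are finitely branching and may have leaves.

Let $\phi$ have length $h$, and let $P$ be its set of variables, free or bound. Let $c\ge1$. The *$(0,c)$-type* of a node $v$ is $l(v)\cap P$. Its *$(d+1,c)$-type* consists of $l(v)\cap P$ and, for each $(d,c)$-type, the number of children of that type, capped at $c$. The number of possible types is given by
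$$T(0,c)=2^{|P|},\qquad T(d+1,c)=2^{|P|}(c+1)^{T(d,c)} .$$
Put $c^+=c\cdot T(h,c)$.

**Lemma A.1.** *Let $d\le h$ and $p\in P$, and let nodes $v,v'$ of two trees have the same $(d,c^+)$-type. For every reinterpretation of $p$ in the subtree of $v$, there is one in the subtree of $v'$ after which $v$ and $v'$ have the same $(d,c)$-type.*

*Proof.* We use induction on $d$. Copy the new truth value of $p$ from $v$ to $v'$. This settles $d=0$.

For $d>0$, consider in turn each $(d-1,c^+)$-type. Let $D$ and $D'$ be the sets of children of $v$ and $v'$ that had this type before the change. By induction, any node of $D'$ can be given the new $(d-1,c)$-type of any node of $D$. These choices are independent, as the subtrees are disjoint.

If $|D|=|D'|$, follow a bijection. Otherwise both sets have at least $c^+$ elements, so some new type $\tau$ occurs at least $c$ times in $D$. Reproduce each new type in $D'$ as often as it occurs in $D$, but at most $c$ times. This uses at most $c^+$ nodes, and we give type $\tau$ to the rest.

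In both cases the multiplicities in $D$ and $D'$ agree when capped at $c$. The same then holds for the full sets of children. ∎

Let $c_0=1$ and $c_{r+1}=c_r^+$. If a formula over $P$ has modal depth at most $d\le h$ and quantifier depth at most $r$, then its truth at a node depends only on the $(d,c_r)$-type of that node. This follows by induction on the formula. For $\mathbf{EX}$, the type of a node determines which types occur among its children. For $\exists p$, apply Lemma A.1.

Take a tree model of $\phi$ and cut it at depth $h$. For $j=h-1,\dots,0$, delete children of the nodes at depth $j$, with their subtrees, so that each $(h-j-1,c_h)$-type occurring more than $c_h$ times occurs exactly $c_h$ times. The $(h,c_h)$-type of the root is unchanged. So $\phi$ holds at the root of a finite tree with branching at most $c_{h+1}$ and all leaves at depth $h$. Conversely, any such tree satisfying $\phi$ becomes a tree model of $\phi$ when an infinite chain is attached to each leaf.

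Since $T(d+1,c)\le 2^{h+c\,T(d,c)}$, passing from $c$ to $c^+$ adds $O(h)$ exponentials. Hence $c_{h+1}\le\mathrm{tow}(O(h^2))$. Enumerating these finite trees with labels in $P$ and evaluating $\phi$ by exhaustive search takes time $\mathrm{tow}(O(h^2))$. This proves Proposition 2.1. ∎
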